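\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Flow}{\mathrm{Flow}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title[Semi-Definite Does Not Imply Minimally Nonalternating]{Semi-Definite Does Not Imply \protect\\ Minimally Nonalternating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link is {\it minimally nonalternating} if it has a connected diagram in which the number of nonalternating crossings equals the nullity of the link. Such a link bounds both a positive and a negative semi-definite spanning surface. Owens and Swenton asked whether the converse holds, as it does in nullity zero by work of Greene and Howie. We show that it fails in every positive nullity, that it fails by an arbitrarily large number of crossings, and that in nullity at least two it fails for hyperbolic links. We begin with nullity one, where a minimally nonalternating diagram determines a dissection of a square into squares. Using $d$-invariants, we compute the Alexander polynomial of the double branched cover by counting lattice cosets through the vertices of a cube. The count gives the first counterexamples, and it also determines the Thurston norm of the cover and whether the cover fibers.
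\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\it spanning surface} for a link $L\subset S^3$ is a compact embedded surface $F$, possibly nonorientable and without closed components, whose boundary is $L$. It carries a symmetric form on $H_1(F)$, the {\it Gordon--Litherland form} \cite{GL}, which is the symmetrized Seifert form when $F$ is orientable. We call $F$ {\it definite} or {\it semi-definite} if this form is. When $F$ is connected, the form presents the first homology of the double branched cover $\Sigma(L)$. The {\it nullity} of $L$ is $\eta(L)=b_1(\Sigma(L))$.

Joshua Greene proved in \cite{greene-definite} that a non-split link is alternating if and only if it bounds both a positive definite and a negative definite surface. Joshua Howie independently characterized alternating knots by their spanning surfaces in \cite{howie}. Related characterizations of almost alternating and toroidally alternating knots appear in \cite{ito} and \cite{kim}. This paper studies what happens when definite is relaxed to semi-definite.

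A chessboard coloring of a connected diagram gives each crossing a Goeritz sign $\pm1$, and the diagram is alternating exactly when all the signs agree. We call the crossings of sign $-1$ {\it nonalternating}. Brendan Owens and Frank Swenton show in \cite[Section 3]{owens-swenton} that a connected diagram of $L$ has at least $\eta(L)$ nonalternating crossings. When equality holds, one chessboard surface is positive semi-definite and the other is negative semi-definite. A link with such a diagram is {\it minimally nonalternating}; they attribute the study of this class to Lisca, Owens and Watson. In nullity zero these are the non-split alternating links. In positive nullity they are the intermediate stages in the Owens--Swenton search for ribbon disks of alternating knots.

For a knot $K$, we write $A(K)$ for the boundary of the untwisted annulus with core $K$. The Gordon--Litherland form of this annulus is zero. Hence $A(K)$ has nullity one and bounds a surface that is both positive and negative semi-definite.

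\section{Results}\label{results}

In \cite[Section 3]{owens-swenton}, Owens and Swenton ask whether the theorem of Greene and Howie extends to positive nullity:

\medskip
\noindent {\bf Semi-Definite Surface Question.} (Owens--Swenton) If $L$ and its mirror both bound positive semi-definite spanning surfaces, must $L$ be minimally nonalternating?
\medskip

We show that the answer is no. To do so, we first describe the double branched covers of all minimally nonalternating links of nullity one.

Let $D$ be a connected diagram with exactly one nonalternating crossing, and suppose that its link $L$ has determinant zero. As explained in Section \ref{graphs}, $D$ determines a positive integer $N$, and an integer $a_e\ge0$ at each of the other crossings, with $\sum a_e^2=N^2$. The nonzero $a_e$ are the side lengths in a dissection of an $N\times N$ square into squares. Put $S=\sum a_e$. The cuts and flows of the Tait graph of $D$ generate a lattice $\Lambda$ of finite index in the integer lattice on the crossings. Every coset $\s$ of $\Lambda$ contains a vertex of the unit cube that represents a set of alternating crossings. The sum of the $a_e$ over this set depends only on $\s$, and we call it the {\it weight} $w(\s)$.

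In the following theorem, $\Delta_Y$ is the order of the first homology of the infinite cyclic cover of $Y$, normalized to be a polynomial with positive constant term.

\begin{theorem}\label{thm1}
If $D$ and $L$ are as above and $Y=\Sigma(L)$, then
\[
\sum_{\s} t^{w(\s)}=\Delta_Y(t)\,\frac{(1-t^N)(1-t^{2N})}{(1-t)^2},
\]
where the sum runs over the cosets of $\Lambda$.
\end{theorem}

The left side counts cosets, so its coefficients are non-negative. This already answers the question.

\begin{corollary}\label{cor1}
If the power series $\Delta_K(t)^2/(1-t)^2$ has a negative coefficient, then $A(K)$ is not minimally nonalternating. In particular, $A(4_1)$ and $A(5_2)$ are counterexamples to the Semi-Definite Surface Question.
\end{corollary}

The lightest and heaviest cosets carry geometric information as well.

\begin{theorem}\label{thm2}
Let $D$, $L$ and $Y$ be as in Theorem \ref{thm1}.
\begin{enumerate}
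\item The Thurston norm of a generator of $H_2(Y)$ is $\max\{0,S-3N\}$.
\item The link $L$ is split if and only if $S<3N$.
\item If $D$ has no nugatory crossings, then $Y$ fibers over the circle if and only if every $a_e$ is positive.
\end{enumerate}
\end{theorem}

Tatsuya Tsukamoto gave a criterion for splitness in terms of diagram moves in \cite{tsukamoto}; part (2) is a numerical counterpart.

One consequence of Theorem \ref{thm1} is that $\Delta_Y$ has no positive real root. Adam Clay and Dale Rolfsen made use of the same property of knots in $S^3$ with L-space surgeries in \cite{clay-rolfsen}. It is weaker than the full count, since it does not rule out $A(5_2)$. However, it has a version for diagrams with any number of nonalternating crossings, with which we prove:

\begin{theorem}\label{thm3}
For all integers $\eta\ge1$ and $n\ge1$ there is a non-split link $L$ of nullity $\eta$ such that:
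\begin{enumerate}
\item $L$ bounds a connected planar surface whose Gordon--Litherland form is zero;
\item every chessboard-colored diagram of $L$ has at least $n$ nonalternating crossings;
\item if $\eta\ge2$, then $L$ is hyperbolic.
\end{enumerate}
\end{theorem}

Thus nullity zero is the only nullity in which the Semi-Definite Surface Question has a positive answer. Our examples of nullity one are satellites, and we do not decide whether there are hyperbolic examples of nullity one.

\section{Tait Graphs, Squared Squares, and Cosets}\label{graphs}

The {\it Tait graph} $H$ of a connected, chessboard-colored diagram has a vertex for each white region and an edge for each crossing. It is a connected plane graph, and each edge inherits the sign of its crossing. The Goeritz matrix is the signed Laplacian of $H$ with one row and column deleted.

Let $D$ and $L$ be as in Theorem \ref{thm1}. Let $E$ be the edge set of $H$, and let $e_0$ be the negative edge, with endpoints $u$ and $v$. Since $\det L=0$, some nonconstant integer function $\varphi$ on the vertices lies in the kernel of the signed Laplacian. A function in this kernel with equal values at $u$ and $v$ is also in the kernel of the ordinary Laplacian of $H$, and so is constant. It follows that $\eta(L)=1$ and $\varphi(u)\ne\varphi(v)$. We scale $\varphi$ so that its differences are integers with greatest common divisor $1$ and
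\[
N=\varphi(u)-\varphi(v)>0.
\]

Orient $e_0$ from $v$ to $u$. Orient every other edge $e$ so that
\[
a_e=\varphi(\text{tail of } e)-\varphi(\text{head of } e)\ge0 .
\]
We identify edges with the standard basis vectors of $\Z^E$, and write $a=\sum_{e\ne e_0}a_e\,e$. Let $\Cut$ and $\Flow$ be the lattices of integer cuts and integer flows of $H$. They are orthogonal complements in $\Z^E$, and $\Lambda=\Cut\oplus\Flow$. The definition of $a$ and the equation satisfied by $\varphi$ say, respectively, that
\begin{equation}\label{cf}
c=a-Ne_0\in\Cut\qquad\text{and}\qquad f=a+Ne_0\in\Flow .
\end{equation}
The vector $c$ is primitive, and $c\cdot f=0$ gives $\sum a_e^2=N^2$. Since $e_0$ lies in the support of both a cut and a flow, it is neither a loop nor a bridge. The correspondence of Brooks, Smith, Stone and Tutte \cite{BSST} turns $f$ into the dissection mentioned in Section \ref{results}, though we will only need (\ref{cf}).

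The next lemma shows that the weight is well defined. The fact that every coset of $\Lambda$ meets the unit cube is known; see \cite{gioan} and \cite{greene-mutation}.

\begin{lemma}\label{lem:cube}
Every coset $\s\in\Z^E/\Lambda$ contains a vector $x\in\{0,1\}^E$ with $x_{e_0}=0$. The number $w(\s)=a\cdot x$ does not depend on the choice of such a vector.
\end{lemma}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$, and choose $x\in\s$ so that $\xi=\mathbf 1-2x$ has least norm. Reverse the edges on which $\xi$ is negative. In any directed graph, each edge lies in a directed cycle or in a directed cut. So each edge lies in the support of some $y\in\Lambda$ with $y_e\in\{0,\operatorname{sgn}\xi_e\}$ for all $e$. Replacing $x$ by $x+y$ replaces $\xi$ by $\xi-2y$, and
\[
|\xi-2y|^2=|\xi|^2-4\sum_{y_e\ne0}(|\xi_e|-1).
\]
By minimality, all entries of $\xi$ are $\pm1$, which means that $x\in\{0,1\}^E$. If $x_{e_0}=1$, take $y$ with $e_0$ in its support. Then $x+y$ lies in $\{0,1\}^E$ and has $e_0$-coordinate $0$.

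Now let $x,x'\in\s$ both be as in the statement. Write $x'-x=y+z$ with $y\in\Cut$ and $z\in\Flow$, and put $\xi=\mathbf 1-2x$. Since $y\cdot z=0$,
\[
0=|\xi-2y-2z|^2-|\xi|^2=4\sum_e y_e(y_e-\xi_e)+4\sum_e z_e(z_e-\xi_e).
\]
Every term is non-negative, so $y_e,z_e\in\{0,\xi_e\}$ for all $e$. As $y_{e_0}+z_{e_0}=0$, both of these coordinates vanish. By (\ref{cf}), $a\cdot y=f\cdot y=0$ and $a\cdot z=c\cdot z=0$. Hence $a\cdot x=a\cdot x'$.
\end{proof}

The weights that occur are therefore exactly the subset sums of the $a_e$. The least is $0$ and the greatest is $S$.

\section{The \texorpdfstring{$d$}{d}-Invariants and Proof of Theorem \ref{thm1}}\label{dinvt}

We use three results from Heegaard Floer theory. The first is from \cite{OS}.

\begin{theorem*}[Ozsv\'ath--Szab\'o]
The double branched cover $Y^+$ of a link with a connected alternating diagram is an L-space. Let $\Cut$ be the cut lattice of the Tait graph, of rank $r$. Then $H_1(Y^+)\cong\Cut^*/\Cut$, and $\mathrm{Spin}^c(Y^+)$ is compatibly identified with the set of characteristic vectors in $\Cut^*$ modulo $2\,\Cut$. For one orientation of $Y^+$,
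\[
d(Y^+,\s)=\min_{\chi\in\s}\frac{|\chi|^2-r}{4}.
\]
\end{theorem*}

A knot $\gamma$ in an L-space $Y^+$ is {\it Floer simple} if $\widehat{HFK}(Y^+,\gamma)$ has rank $|H_1(Y^+)|$. The second result, from \cite{RR}, supplies such knots.

\begin{theorem*}[Rasmussen--Rasmussen]
Let $M$ be a rational homology solid torus with at least two L-space fillings. The L-space filling slopes of $M$ form an interval, and the core of the filling along any interior slope is Floer simple.
\end{theorem*}

Let $M$ be the exterior of a knot $\gamma$ of homological order $p$ in a rational homology sphere. A generator $\psi$ of $H^1(M)$ takes the value $\pm p$ on the meridian. Write $\tau(M)\in\Q(t)$ for the Milnor torsion, and $\doteq$ for equality up to a factor $\pm t^j$. The third result collects facts about knot Floer homology, for which we refer to \cite{ni-wu} and \cite{RR}. Parts (c) and (d) are the rational versions of Yi Ni's detection theorems \cite{ni-norm,ni-fibered}.

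\begin{theorem*}
Let $\gamma$ be a Floer simple knot of order $p$ in an L-space $Y^+$, with exterior $M$.
\begin{enumerate}
\item[(a)] The Alexander gradings of the generators of $\widehat{HFK}(Y^+,\gamma)$ are the numbers
\[
A(\s)=\tfrac12\big(d(Y^+,\s+\mathrm{PD}[\gamma])-d(Y^+,\s)\big),\qquad \s\in\mathrm{Spin}^c(Y^+).
\]
\item[(b)] Up to an overall shift of the exponents, $\sum_\s t^{pA(\s)}\doteq(1-t^p)\,\tau(M)$.
\item[(c)] The class $\psi$ is dual to a connected surface $F\subset M$, with coherently oriented essential boundary, such that $-\chi(F)=p\,(A_{\max}-A_{\min}-1)$.
\item[(d)] If $M$ is irreducible and only one generator has grading $A_{\max}$, then $M$ fibers over the circle.
\end{enumerate}
\end{theorem*}

We also need two properties of torsion from \cite{turaev}. It is multiplicative under gluing along a torus on which $\psi$ is nonzero, and $\tau(Y)\doteq\Delta_Y(t)/(1-t)^2$ when $Y$ is closed with $b_1(Y)=1$.

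We will evaluate the $d$-invariants in (a) at vertices of the cube. This way of using $d$-invariants is due to Greene and Stanislav Jabuka \cite{greene-jabuka}, and was developed for graph lattices in \cite{greene-mutation}.

\medskip
\noindent {\bf Proof of Theorem \ref{thm1}.}
Changing the crossing $e_0$ makes $D$ alternating. Let $Y^+$ be the double branched cover of the new link, let $\gamma\subset Y^+$ be the lift of the crossing arc at $e_0$, and let $M$ be the exterior of $\gamma$. By the Montesinos trick, the covers of the two resolutions of this crossing are fillings of $M$ along slopes $\mu_0$ and $\mu_1$ at distance one. These can be oriented so that
\[
Y^+=M(\mu),\quad \mu=\mu_0+\mu_1,\qquad\qquad Y=M(\lambda),\quad\lambda=\mu_0-\mu_1 .
\]
Since $e_0$ is neither a loop nor a bridge, both resolutions are connected alternating diagrams. Thus $\mu_0$ and $\mu_1$ are L-space slopes, while $\lambda$ is not, because $b_1(Y)=1$. The interval of L-space slopes must then contain $\mu$ in its interior, so $\gamma$ is Floer simple.

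Let $P$ be the orthogonal projection of $\R^E$ onto the span of $\Cut$. It maps $\Z^E$ onto $\Cut^*$ with kernel $\Flow$. Hence $x\mapsto P(\mathbf 1-2x)$ identifies $\Z^E/\Lambda$ with $\mathrm{Spin}^c(Y^+)$. If $x\in\s$ is a vertex of the cube and $\xi=\mathbf 1-2x$, then for every $y\in\Cut$,
\[
|P\xi-2y|^2-|P\xi|^2=4\sum_e y_e(y_e-\xi_e)\ge0 .
\]
So $P\xi$ attains the minimum in the formula of Ozsv\'ath and Szab\'o, and
\begin{equation}\label{dcube}
d(Y^+,\s)=\frac{|P\xi|^2-r}{4}.
\end{equation}

Next we find the class of $\gamma$. The lattice $\Cut$ is the first homology of the black surface, and the crossing arc is the cocore of the band at $e_0$. The arc meets a class $y$ algebraically $\pm y_{e_0}$ times, so with a suitable orientation $[\gamma]=Pe_0$ in $\Cut^*/\Cut$. By (\ref{cf}), $e_0=(f-c)/2N$, which gives
\[
Pe_0=-\frac{c}{2N},\qquad |Pe_0|^2=\frac12 .
\]
Since $c$ is primitive, $\gamma$ has order $p=2N$.

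Given $\s$, choose $x$ as in Lemma \ref{lem:cube}. Then $x+e_0$ is a vertex of the cube as well, so (\ref{dcube}) applies to both $\s$ and $\s+\mathrm{PD}[\gamma]$. Using $\xi\cdot c=S-2w(\s)-N$, we obtain
\[
2A(\s)=\frac{|P\xi-2Pe_0|^2-|P\xi|^2}{4}=\frac12+\frac{\xi\cdot c}{2N}=\frac{S-2w(\s)}{2N}.
\]
In other words,
\begin{equation}\label{grading}
pA(\s)=\frac S2-w(\s).
\end{equation}

We may take $\psi(\mu)=2N$. Since $\psi(\lambda)=0$, we have $\psi(\mu_0)=N$, and this is the value of $\psi$ on the core of the filling $Y=M(\lambda)$. Therefore $\tau(Y)\doteq\tau(M)/(1-t^N)$. Combining this with (b), (\ref{grading}) and the symmetry of the torsion under $t\mapsto t^{-1}$ yields
\[
\sum_\s t^{w(\s)}\doteq(1-t^{2N})\,\tau(M)\doteq\Delta_Y(t)\,\frac{(1-t^N)(1-t^{2N})}{(1-t)^2}.
\]
Both ends are polynomials with positive constant term, so they are equal.
\qed

\medskip
For example, the standard diagram of the pretzel link $P(3,3,3,-1)$ gives the dissection of a $3\times3$ square into unit squares. Here $Y$ is a torus bundle with monodromy of order three and $\Delta_Y=1+t+t^2$. The $54$ cosets are counted by $(1+t+t^2)^3(1+t^3)$.

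Dividing the formula of Theorem \ref{thm1} by $(1-t^N)(1-t^{2N})$ gives a condition that does not mention the diagram:

\medskip
\noindent {\bf Positivity Condition.} If $L$ is minimally nonalternating of nullity one, then every coefficient of the power series $\Delta_{\Sigma(L)}(t)/(1-t)^2$ is non-negative.

\medskip
\noindent {\bf Proof of Corollary \ref{cor1}.}
Cutting $S^3$ along the annulus bounded by $A(K)$ produces the exterior $X_K$ of $K$. So $Y_K=\Sigma(A(K))$ is the union of two copies of $X_K$, glued along their boundaries so that the Seifert longitudes match. A generator of $H^1(Y_K)$ restricts to a generator of $H^1(X_K)$ on each copy. Since $\tau(X_K)\doteq\Delta_K(t)/(1-t)$, multiplicativity gives $\Delta_{Y_K}\doteq\Delta_K^2$, and the Positivity Condition proves the first claim.

For $4_1$ and $5_2$, the polynomial $\Delta_K$ is $1-3t+t^2$ and $2-3t+2t^2$, respectively. In both cases the coefficient of $t$ in $\Delta_K(t)^2/(1-t)^2$ is $-4$.
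\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

We keep the notation of Section \ref{dinvt}. We use the fact that the double branched cover of a non-split link is the connected sum of the covers of its prime summands, each of which is irreducible \cite{kim-tollefson,hedden-ni}.

The weights range from $0$ to $S$, so Theorem \ref{thm1} gives
\begin{equation}\label{degree}
\deg\Delta_Y=S-3N+2 .
\end{equation}
By (\ref{grading}) and (c), the class $\psi$ is dual to a connected surface $F\subset M$ with $-\chi(F)=S-2N$. Its boundary has slope $\lambda$ and meets $\mu$ algebraically $2N$ times. Since $\lambda$ and $\mu$ are at distance two, $\partial F$ has $N$ components. Capping them off gives a closed, connected surface $\widehat F$ that generates $H_2(Y)$ and has $-\chi(\widehat F)=S-3N$. On the other hand, the Thurston norm of a generator is at least $\deg\Delta_Y-2$ by \cite{mcmullen}. With (\ref{degree}), this proves (1).

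If $S<3N$, then $\widehat F$ is a non-separating sphere, so $L$ is split. Conversely, if $L$ is split, then $Y$ is the connected sum of $S^1\times S^2$ and a rational homology sphere. Then $\Delta_Y$ is constant, and $S=3N-2$ by (\ref{degree}). This proves (2).

For (3), note that the constant term of $\Delta_Y$ is the number of cosets of weight zero. There are two cases.

\medskip
\noindent {\bf Case 1:} $a_e=0$ for some edge $e\ne e_0$. \\
\indent The cosets of $0$ and of $e$ both have weight zero. Since $D$ has no nugatory crossings, $e$ is neither a loop nor a bridge, so $0<|Pe|^2<1$. Hence $Pe\notin\Cut$, and the two cosets are distinct. The constant term of $\Delta_Y$ is then at least $2$. If $Y$ fibered, $\Delta_Y$ would be the characteristic polynomial of the monodromy and would have constant term $1$. So $Y$ does not fiber.

\medskip
\noindent {\bf Case 2:} $a_e>0$ for every edge $e\ne e_0$. \\
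\indent Only the coset of $0$ has weight zero, so by (\ref{grading}) only one generator has grading $A_{\max}$. Suppose that $M$ has a closed connected summand $Z$. By the K\"unneth formula, $\widehat{HF}(Z)$ has rank one, so $Z$ is an integer homology sphere. It is also a summand of $Y^+$. But the prime summands of a non-split alternating link are alternating \cite{menasco}, and have determinant greater than one \cite{crowell}. Thus $Z=S^3$. As $H_2(M)=0$, every sphere in $M$ separates, and so $M$ is irreducible. By (d), $M$ fibers. The fibers have boundary slope $\lambda$, so the fibration extends to $Y$.
\qed

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

We first give two lemmas, one to bound the number of nonalternating crossings and one to recognize hyperbolic links. For a homomorphism $\rho$ from a fundamental group to the multiplicative group $\R_{>0}$, let $\R_\rho$ be the corresponding local system.

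\begin{lemma}\label{lem:positive}
Suppose that $L$ has a connected diagram with $k$ nonalternating crossings. If $\rho:\pi_1(\Sigma(L))\to\R_{>0}$ is nontrivial, then $\dim H^1(\Sigma(L);\R_\rho)\le k-1$.
\end{lemma}

\begin{proof}
We use the presentation of $\pi_1(\Sigma(L))$ given in \cite{greene-order}, and adapt the maximum argument made there. There is a generator $x_v$ for each vertex of the Tait graph $H$, and $x_{v_0}=1$ for one chosen vertex. Each vertex $v$ contributes the relation
\[
\prod_{e=vv'}(x_{v'}^{-1}x_v)^{\epsilon(e)}=1,
\]
where $\epsilon(e)$ is the sign of $e$ and the edges at $v$ are taken in cyclic order.

A $1$-cocycle with values in $\R_\rho$ is the same as an action of this group on $\R$ by maps $x_v(z)=\rho(x_v)z+b_v$. The translation part of $(x_{v'}^{-1}x_v)^{\epsilon(e)}$ is a positive multiple of $\epsilon(e)(b_v-b_{v'})$. The translation part of a composite of increasing affine maps is a positive linear combination of their translation parts. So the relation at $v$ reads
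\begin{equation}\label{balance}
\sum_{e=vv'}\epsilon(e)\,q_{v,e}\,(b_v-b_{v'})=0,\qquad q_{v,e}>0 .
\end{equation}

Consider the linear map sending a cocycle to its $k$ differences $b_v-b_{v'}$ along the negative edges. If these all vanish, then (\ref{balance}) remains true with every $\epsilon(e)$ replaced by $+1$. A vertex at which $b$ is largest then has the same value as each of its neighbors. Since $H$ is connected and $b_{v_0}=0$, it follows that $b=0$. Hence the space of cocycles has dimension at most $k$. As $\rho$ is nontrivial, the coboundaries form a subspace of dimension one.
\end{proof}

Following Robert Myers, we call a compact orientable 3-manifold with nonempty boundary {\it excellent} if it is irreducible and boundary-irreducible, is not a ball, and every properly embedded incompressible annulus or torus in it is boundary-parallel. We need the following case of \cite[Theorem 1.1]{myers}.

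\begin{theorem*}[Myers]
In a compact, connected, orientable 3-manifold with no spherical boundary component, every properly embedded arc is homotopic rel endpoints to a properly embedded arc with excellent exterior.
\end{theorem*}

The second lemma is a standard cut-and-paste argument.

\begin{lemma}\label{lem:hyperbolic}
Let $F$ be a connected orientable spanning surface for $L$ with $\chi(F)<0$. If the exterior $X_F$ of $F$ is excellent, then $L$ is hyperbolic.
\end{lemma}

\begin{proof}
The manifold $X_F$ is the link exterior $X$ cut along $F$. Its boundary consists of two copies $F^\pm$ of $F$, joined along curves that we call sutures. The sutures are essential and pairwise non-parallel in $\partial X_F$, because $\chi(F)<0$. Since $X_F$ is irreducible and boundary-irreducible, $F$ is incompressible and $X$ is irreducible.

Let $T\subset X$ be an incompressible torus, isotoped to meet $F$ minimally. It cannot lie in $X_F$, which is excellent and has boundary of genus at least two. So $F$ cuts $T$ into incompressible annuli, each parallel to an annulus $B\subset\partial X_F$. By minimality, no $B$ lies in $F^+$ or in $F^-$. Hence each $B$ contains exactly one suture, as its core. Consecutive annuli of $T$ share a boundary curve and so determine the same suture. Thus $T$ is homotopic into $\partial X$, and is therefore boundary-parallel.

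If $X$ were Seifert fibered, the essential surface $F$ would be horizontal, since $\chi(F)<0$. Then $X_F$ would be a handlebody, which it is not. By Thurston's hyperbolization theorem, $L$ is hyperbolic.
\end{proof}

We now construct the links of Theorem \ref{thm3}. Choose $m\ge1$ with $2m-\eta+2\ge n$, and let $K$ be the connected sum of $m$ figure-eight knots. Let $F_1$ be the untwisted annulus with core $K$.

Suppose that $F_j$ is a connected planar surface with $b_1(F_j)=j$ and zero Seifert form. Take a small boundary-parallel arc in its exterior, joining two nearby points on one component of $\partial F_j$. By Myers' theorem, this arc is homotopic rel endpoints, within the exterior of $F_j$, to an arc with excellent exterior. Attach a band to $F_j$ along the new arc, respecting orientations, and call the result $F_{j+1}$. It is again planar, so its Seifert form is symmetric. The core of the band closes up to a curve that is null-homotopic in the exterior of $F_j$, and therefore has linking number zero with every cycle on $F_j$. Adding full twists to the band makes the self-linking of this curve zero and does not change the exterior. So $F_{j+1}$ has zero Seifert form and excellent exterior.

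Let $L=\partial F_\eta$. The Gordon--Litherland form of $F_\eta$ is the zero form on $\Z^\eta$, so $L$ has nullity $\eta$ and (1) holds. Lemma \ref{lem:hyperbolic} gives (3), and in particular $L$ is non-split if $\eta\ge2$. If $\eta=1$, then $\Sigma(L)=Y_K$ is a union of two nontrivial knot exteriors. It is irreducible, so $L$ is again non-split. Every diagram of $L$ is therefore connected.

It remains to prove (2). Let $\theta=(3+\sqrt5)/2$, and let $\rho$ send a generator of $H_1(Y_K)\cong\Z$ to $\theta$. The real Alexander module of $K$ is a sum of $m$ copies of $\R[t^{\pm1}]/(t^2-3t+1)$, and $\theta^{\pm1}$ are the roots of $t^2-3t+1$. Hence $H^1(X_K;\R_\rho)$ has dimension $m$ for each of the two copies of $X_K$ in $Y_K$. Their common boundary torus has no twisted cohomology, since $\rho$ is nontrivial on it. The Mayer--Vietoris sequence gives
\[
\dim H^1(Y_K;\R_\rho)=2m .
\]

The link $L$ is obtained from $A(K)$ by $\eta-1$ disjoint band moves. So $\Sigma(L)$ is obtained from $Y_K$ by surgery on a link $J$ with $\eta-1$ components. Let $W$ be the exterior of $J$, and let $h$ be the dimension of the span of the components of $J$ in $H_1(Y_K;\Q)$. Then
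\[
\eta=b_1(\Sigma(L))\le b_1(W)=1+(\eta-1)-h,
\]
so $h=0$. Thus $\rho$ is trivial on every boundary torus of $W$. It therefore induces a nontrivial homomorphism on $\pi_1(\Sigma(L))$, which we also call $\rho$.

Since $\pi_1(W)\to\pi_1(Y_K)$ is onto, $H^1(Y_K;\R_\rho)$ injects into $H^1(W;\R_\rho)$. Furthermore, $H^1(\Sigma(L);\R_\rho)$ is the subspace of $H^1(W;\R_\rho)$ consisting of the classes that vanish on the $\eta-1$ surgery slopes. Consequently,
\[
\dim H^1(\Sigma(L);\R_\rho)\ge2m-(\eta-1).
\]
By Lemma \ref{lem:positive}, every diagram of $L$ has at least $2m-\eta+2\ge n$ nonalternating crossings, which is (2).
\qed

\end{document}
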